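\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gen}{{\bar\eta}}

\begin{document}
\title[Nef cones and transcendental numbers]
{Rational surfaces whose nef cones do not occur over the algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective surface over an algebraically closed field.
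Let $N(X)$ be the lattice of divisors modulo numerical equivalence, and let
$K_X\in N(X)$ be the canonical class. The space $N(X)_\R$ contains the nef
cone $\Nef(X)$ and its dual, the pseudo-effective cone $\Eff(X)$, which is the
closure of the cone spanned by the curves on $X$.

Consider a smooth projective family $\mathcal X\to T$, where $T$ is an
irreducible variety over an algebraically closed field $k$, and let $X_\gen$
be the geometric generic fibre. If $k$ has infinite transcendence degree over
its prime field, then some closed fibre has the same lattice and the same
cones as $X_\gen$. One descends the family to a finitely generated subfield,
and takes a $k$-point over the generic point of the descended base. This
argument is not available for $k=\Qbar$. Nevertheless Andr\'e [An,
Th\'eor\`eme 5.2] proved that in characteristic $0$ some closed fibre always
has the same N\'eron--Severi group as $X_\gen$. Maulik and Poonen [MP] gave a
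$p$-adic proof. Ambrosi [Am] and Christensen [C] proved the analogue for
Picard numbers in characteristic $p$, when $k$ is not algebraic over a finite
field. In particular, the pair $(N(X),K_X)$ of any complex surface also occurs
over $\Qbar$.

These results leave open the corresponding question about positivity.

\smallskip
{\em Can the closed fibre be chosen to have the same nef cone as $X_\gen$? Does
the nef cone of every complex surface occur over $\Qbar$?}
\smallskip

\noindent
For K3 surfaces the answer is yes, since the nef cone is determined by the
lattice and one ample class (compare [LM]). In general the cones can jump
along infinitely many divisors in $T$, as in the examples of Lesieutre [L1]
and of Pan and Shen [PS]. The issue is whether the jumping loci can contain
{\em all} the algebraic points. We know of no earlier answer to the question,
nor of a printed source for it in this form.

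We show that the answer is negative, already for rational surfaces, and that
no field of finite transcendence degree is large enough. If $X$ and $X'$ are
surfaces, possibly over different fields, call an isometry
$\varphi:N(X)\to N(X')$ of lattices a {\em cone equivalence} if it is
bijective, $\varphi(K_X)=K_{X'}$ and $\varphi(\Nef(X))=\Nef(X')$. Our Main
Theorem is the following.

\begin{thm}\label{main}
Let $F$ be a finitely generated field of characteristic different from $2$.
There is a smooth projective rational surface $X$ over $\overline F$ such
that, for every algebraically closed field $k$, the following are equivalent.
\begin{enumerate}
\item[(i)] Some smooth projective surface over $k$ is cone equivalent to $X$.
\item[(ii)] The field $F$ embeds in $k$.
\end{enumerate}
\end{thm}

Taking $F=\Q(u)$ gives a complex surface which is not cone equivalent to any
surface over $\Qbar$. The same construction shows that Andr\'e's theorem has
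no analogue for automorphism groups or for volumes.

\begin{thm}\label{family}
Let $k$ be an algebraically closed field of characteristic different from $2$,
of finite transcendence degree over its prime field. There are a smooth curve
$T$ over $k$ and a smooth projective family $\mathcal X\to T$ of rational
surfaces, with constant N\'eron--Severi lattice $N$, having the following
properties.
\begin{enumerate}
\item[(i)] For every $t\in T(k)$ we have $\Nef(X_t)\subsetneq\Nef(X_\gen)$.
\item[(ii)] For every $t\in T(k)$, the surface $X_t$ has an automorphism whose
action on $N$ is not induced by any automorphism of $X_\gen$.
\item[(iii)] There is a line bundle $L$ on a projective bundle
$\mathcal P\to\mathcal X$ whose restrictions to the fibres of
$\mathcal P\to T$ satisfy
\[\vol(L_t)>\vol(L_\gen)>0\qquad\text{for every }t\in T(k).\]
\end{enumerate}
\end{thm}

Thus, outside characteristic $2$, the first question has a positive answer for
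all families over $k$ exactly when $k$ has infinite transcendence degree. Jiao
[J] has shown that the generic volume is the infimum of the volumes over any
Zariski dense set of closed fibres. By (iii), this infimum need not be
attained at any algebraic point.

We also give a small explicit example, which can be stated in terms of plane
curves. For distinct points $z_1,\dots,z_r\in\P^2$, let
$h_z(d;m_1,\dots,m_r)$ be the dimension of the space of forms of degree $d$
which vanish to order at least $m_i$ at each $z_i$.

\begin{thm}\label{points}
Let $s\in\C$ be transcendental, and let $z_1,\dots,z_{19}$ be the points
\[(i:j:1)\ \text{ for } i\in\{0,3,6,s\},\ j\in\{0,1,2,3\},\]
together with $(2:0:1)$, $(1:0:0)$ and $(0:1:0)$. There are no distinct points
$z'_1,\dots,z'_{19}\in\P^2(\Qbar)$ with $h_{z'}=h_z$.
\end{thm}

Finitely many incidence conditions, as in Mn\"ev's universality theorem (see
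[V]), define a scheme of finite type, and so cannot force a parameter to be
transcendental. Our proof makes a single surface record infinitely many
conditions. We first construct a group of automorphisms of a surface $S$ which
preserves a rational curve $R$. After blowing up finitely many points of $R$,
the nef cone determines which group elements carry one of these points to
another. We then arrange that the group acts on $R$ with all the translations
$x\mapsto x+2f(u_1,\dots,u_n)$, where the $u_m$ generate $F$ and $f$ is a
polynomial with integer coefficients. The cone therefore knows which $f$
vanish at $(u_1,\dots,u_n)$.

Two ingredients come from earlier work. Our automorphisms are versions of the
classical involutions fixing a plane cubic, and Blanc [Bl] showed that any
finite number of these become regular on a common blow-up. The device of
letting automorphisms act on a rational curve by translations and dilations,
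and then blowing up points on the curve, comes from the constructions of
non-finitely generated automorphism groups by Lesieutre [L2] and by Dinh and
Oguiso [DO]. Oguiso [O] used it with a transcendental dilation factor; see
also [KO] and [DOYZ].

Our results concern the whole cone. They do not decide whether a single line
bundle which is nef on $X_\gen$ must be nef on some fibre over $\Qbar$. Also,
our points are in special position, and we do not know whether the nef cone of
the blow-up of $\P^2$ at ten or more very general points occurs over $\Qbar$.

\section{Some preliminaries}

A {\em surface} is smooth, connected and projective over an algebraically
closed field. A {\em $(-n)$-curve} is a smooth rational curve of
self-intersection $-n$. If $X\to S$ is a birational morphism of surfaces, we
regard $N(S)$ as a sublattice of $N(X)$ by pull-back.

\subsection{Negative curves}
We use the fact that an integral curve of negative self-intersection spans an
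extremal ray of the pseudo-effective cone [KM, Lemma 1.22]. By duality, a cone
equivalence preserves pseudo-effective cones.

\begin{lemma}\label{transport}
Let $\varphi:N(X)\to N(X')$ be a cone equivalence.
\begin{enumerate}
\item[(a)] Let $C\subset X$ be an integral curve whose class is primitive, with
$C^2<0$ and $C^2\le-2p_a(C)$. Then $\varphi[C]$ is the class of a unique
integral curve $C'\subset X'$, and $p_a(C')=p_a(C)$. This applies in
particular to all $(-1)$-curves and $(-2)$-curves.
\item[(b)] If $C$ is a $(-1)$-curve, and $X\to S$, $X'\to S'$ are the
contractions of $C$ and $C'$, then $\varphi$ restricts to a cone equivalence
$N(S)\to N(S')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $v=\varphi[C]$ spans an extremal ray of $\Eff(X')$. It is not nef,
since $v^2<0$. So there is an integral curve $C'$ with $v\cdot C'<0$, and then
$C'^2<0$. Write $v$ as a limit of effective $\R$-divisors $D_n$. The
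coefficient of $C'$ in $D_n$ is at least $(D_n\cdot C')/C'^2$, and these
numbers have a positive limit. Hence $v-\epsilon[C']$ is pseudo-effective for
small $\epsilon>0$. By extremality $[C']=\lambda v$ with $\lambda>0$, and
$\lambda$ is an integer because $v$ is primitive.

Put $d=-C^2$ and $g=p_a(C)$, so that $K_{X'}\cdot v=d+2g-2$. Adjunction gives
\[-2\le 2p_a(C')-2=-\lambda(\lambda-1)d+2g\lambda-2\lambda.\]
If $\lambda\ge2$, the right side is at most $-2\lambda\le-4$, since $d\ge2g$.
Thus $\lambda=1$ and $p_a(C')=g$. Uniqueness follows from $C'^2<0$. A class of
square $-1$ or $-2$ is primitive, which gives the last assertion of (a).

For (b), we have $N(S)=[C]^\perp$, $K_S=K_X-[C]$ and
$\Nef(S)=\Nef(X)\cap[C]^\perp$, and likewise for $S'$.
\end{proof}

Whenever (a) applies, we write $C'$ for the curve corresponding to $C$.

\begin{lemma}\label{test}
Let $X\to S$ be the blow-up of finitely many distinct points. Let $p$ be one
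of them, with exceptional curve $G$, and let $C\subset S$ be an integral curve
with $C^2<0$. Then $[C]-[G]\in\Eff(X)$ if and only if $p\in C$.
\end{lemma}

\begin{proof}
If $p\in C$, the total transform of $C$ contains $G$, so the class is
effective. Suppose $p\notin C$. Push-forward preserves pseudo-effective
classes, so we may assume that only $p$ is blown up. Then $C$ and $G$ are
disjoint negative curves on $X$, and their classes are not proportional. If
$[C]-[G]$ were pseudo-effective, the equation $[C]=([C]-[G])+[G]$ would
contradict the extremality of $[C]$.
\end{proof}

\subsection{Involutions of ruled surfaces}
A {\em ruling} is a surjective morphism from a surface to a smooth curve whose
general fibre is $\P^1$. We use three standard facts, valid in all
characteristics (see [B\u a]). A smooth rational curve of self-intersection $0$
is a fibre of a ruling. Every ruling is obtained from a $\P^1$-bundle by
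successively blowing up points. A divisor of self-intersection $0$ supported
in a fibre is a rational multiple of that fibre (Zariski's lemma).

The involution in the next lemma is of the kind studied in [Bl]. We state the
lemma with hypotheses that can be carried across a cone equivalence.

\begin{lemma}\label{involution}
Let $\pi:S\to B$ be a ruling, and let $\Delta\subset S$ be an integral curve
numerically equivalent to $-K_S$. Suppose that some fibre meets $\Delta$ in
two distinct points, and that at least four fibres are non-reduced. Then the
characteristic is not $2$, exactly four fibres are non-reduced, and $S$ has an
involution $\iota$ with $\pi\iota=\pi$ and the following properties.
\begin{enumerate}
\item[(a)] Each non-reduced fibre has exactly two components of multiplicity
one, and $\iota$ exchanges them. Every other component of a fibre is mapped to
itself.
\item[(b)] Let $D_1,\dots,D_4$ be the differences of the four pairs of
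components in {\rm(a)}. Then $\iota_*$ is $-1$ on their span in $N(S)_\Q$, and
$+1$ on its orthogonal complement.
\item[(c)] Suppose that a fibre has the form $E_1+R+E_2$, where $E_1,E_2$ are
disjoint $(-1)$-curves and $R$ is a $(-2)$-curve. Then $\iota|_R$ is the
non-trivial involution fixing the points $E_1\cap R$ and $E_2\cap R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By adjunction $p_a(\Delta)=1$, and $\Delta\to B$ has degree $2$. This map is
separable, since one of its fibres has two points. Contract $(-1)$-curves in
fibres until we reach a $\P^1$-bundle $S_0\to B$. At each stage the image of
$\Delta$ is numerically anticanonical, so it has intersection number $1$ with
the curve being contracted. Thus every centre of the sequence of blow-ups
$S\to S_0$ is a smooth point of the image of $\Delta$. In particular $\Delta$
maps isomorphically onto its image $\Delta_0\subset S_0$.

Let $\Phi$ be a fibre of $S_0$. If $\Phi$ meets $\Delta_0$ transversally, then
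its total transform stays reduced and transversal to $\Delta$ at every stage.
If $\Phi$ passes through a singular point of $\Delta_0$, then it contains no
other point of $\Delta_0$, and nothing on $\Phi$ is blown up. Hence each
non-reduced fibre of $S$ comes from a fibre tangent to $\Delta_0$ at a smooth
point. So the normalization $\widetilde\Delta$ is ramified over $B$ at four or
more points. If $\delta$ is the degree of the ramification divisor, the
Hurwitz formula gives
\[0\ge 2g(\widetilde\Delta)-2=2(2g(B)-2)+\delta\ge\delta-4.\]
In characteristic $2$ the ramification would be wild, giving $\delta\ge8$.
Therefore the characteristic is not $2$, we have $\delta=4$, and $\Delta$ is
smooth of genus $1$. The non-reduced fibres are exactly the four fibres over
the branch points.

Let $\iota$ be the birational involution of $S_0$ over $B$ which acts on the
generic fibre as the non-trivial involution fixing the two geometric points of
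$\Delta_0$. Each point of $B$ has a neighbourhood $U$ over which
$S_0=U\times\P^1$ and $\Delta_0$ has an equation $z^2=h$, with
$h\in\mathcal O(U)$. In these coordinates $\iota(z)=h/z$. So $\iota$ is regular
away from the four tangent fibres.

At a branch point, $h$ has a simple zero. The point of tangency $h=z=0$ is the
only point of $\Delta_0$ on its fibre, so it is blown up in $S$. Its blow-up
is the surface $zz'=h$ in $U\times\P^1\times\P^1$, on which $\iota$ exchanges
$z$ and $z'$. Thus $\iota$ is regular on the blow-up $S_1$ of the four points
of tangency, and it exchanges the two components of each singular fibre of
$S_1$. It fixes $\Delta$ pointwise. The centres of $S\to S_1$ all lie on
$\Delta$, so $\iota$ lifts to $S$ and preserves each further exceptional curve.

On $S_1$, the curve $\Delta$ meets each singular fibre only at its node. Hence
the next exceptional curve in such a fibre has multiplicity $2$. Each later
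centre in this fibre lies on the preceding exceptional curve, so the later
exceptional curves have multiplicity at least $2$. This proves (a).

The space $N(S)_\Q$ is spanned by $\Delta$ and the components of fibres. By
(a), the image of $1-\iota_*$ is spanned by $D_1,\dots,D_4$. Since $\iota_*$ is
an isometry of order $2$, this gives (b).

In (c), the three components are preserved by $\iota$. The curve $\Delta$ meets
$E_1$ transversally at one point, and is disjoint from $R$. As the
characteristic is not $2$, the differential of $\iota$ at $\Delta\cap E_1$ is
not the identity. It is trivial along $\Delta$, so $\iota|_{E_1}$ is
non-trivial. Hence $\iota|_{E_1}$ has derivative $-1$ at its other fixed point
$E_1\cap R$. Near that point, the pull-back of a local parameter on $B$ is a
product of local equations for $E_1$ and $R$. This function is
$\iota$-invariant, so the derivative of $\iota$ along $R$ is also $-1$. Thus
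$\iota|_R$ is non-trivial, and it fixes both points $E_i\cap R$.
\end{proof}

\section{A group action recorded by the nef cone}

In this section we attach a surface to a finite subset of $\P^1$, and show
that its nef cone remembers how a certain group of projective transformations
moves the subset. Fix a finite set $I$ with at least three elements.

\begin{defn}\label{frame}
A {\em frame} on a surface $S$ consists of curves $\Delta$, $R$ and $E_i$
($i\in I$) satisfying the following conditions.
\begin{enumerate}
\item[(1)] $\Delta$ is integral, numerically equivalent to $-K_S$, and
$\Delta^2\le-2$.
\item[(2)] $R$ is a $(-2)$-curve, and the $E_i$ are disjoint $(-1)$-curves with
$E_i\cdot R=1$.
\item[(3)] For $i\ne j$, the ruling $\pi_{ij}$ with fibre $E_i+R+E_j$ has at
least four non-reduced fibres.
\end{enumerate}
The {\em marked points} of the frame are the points $p_i=E_i\cap R$.
\end{defn}

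The ruling in (3) exists by (2), because contracting $E_i$ and $E_j$ turns $R$
into a smooth rational curve of self-intersection $0$. The fibre $E_i+R+E_j$
meets $\Delta$ in two distinct points, one on $E_i$ and one on $E_j$. So
Lemma~\ref{involution} applies. It shows that the characteristic is not $2$,
and gives an involution $\iota_{ij}$ of $S$. This involution preserves $R$,
and acts on it as the involution with fixed points $p_i$ and $p_j$.

Let $\Gamma$ be the free group on symbols $s_{ij}$, for $i\ne j$. It acts on
any framed surface by $s_{ij}\mapsto\iota_{ij}$.

\begin{lemma}\label{exist}
Let $k$ be algebraically closed of characteristic different from $2$, and let
$a_i\in\P^1(k)$, $i\in I$, be distinct points. There is a rational surface
over $k$ with a frame, and an isomorphism $R\cong\P^1$ taking each $p_i$ to
$a_i$.
\end{lemma}

\begin{proof}
Let $\Sigma_2\to\P^1$ be the Hirzebruch surface with a section $R$ of
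self-intersection $-2$. The complement of $R$ is the total space of
$\mathcal O(2)$. For a binary quartic $q$ with distinct roots, the equation
$y^2=q$ defines a smooth anticanonical curve $\Delta\subset\Sigma_2$, disjoint
from $R$.

The triples $(P,P',P'')\in\Delta^3$ with $P+P'\sim2P''$ form a closed subset of
dimension $2$. Its image in $(\P^1)^3$ is therefore a proper closed subset,
whereas the $PGL_2$-orbit of a triple of distinct points is dense. So after
applying a general element of $PGL_2(k)$ to all the $a_i$, we may assume that
\begin{itemize}
\item $\Delta$ has two distinct points $P_i,Q_i$ over each $a_i$, and
\item $P_i+P_j\not\sim2P_l$ whenever $i,j,l$ are distinct.
\end{itemize}
For $i\neq j$ the last condition also holds when $l\in\{i,j\}$, since
$P_i\not\sim P_j$.

Blow up the points $Q_i$, and let $E_i$ be the strict transform of the fibre
over $a_i$. It is a $(-1)$-curve which meets $R$ over $a_i$, and meets the
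strict transform of $\Delta$ only at $P_i$. Condition (2) now holds, so the
rulings $\pi_{ij}$ are defined. The double cover $\pi_{ij}|_\Delta$ is ramified
at the four points $P$ with $2P\sim P_i+P_j$. Let $Z\subset\Delta$ be the set
of these points, for all pairs $i\neq j$. By our choices, $Z$ is disjoint from
$R$ and from all the $E_l$.

Blow up each $P\in Z$, and then the point where the new exceptional curve
meets the strict transform of $\Delta$. Let $S$ be the resulting surface.
Condition (2) is unaffected. The strict transform of $\Delta$ is
anticanonical, with self-intersection $8-|I|-2|Z|\le-2$, so (1) holds.

To check (3), let $P$ be a ramification point of $\pi_{ij}|_\Delta$, and let
$\Phi$ be the fibre through $P$ before $Z$ is blown up. Either $\Phi$ has
multiplicity $2$ at $P$, or it is smooth there and tangent to $\Delta$. In both
cases the second exceptional curve over $P$ has multiplicity at least $2$ in
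the total transform of $\Phi$. The four ramification points lie in different
fibres, so (3) holds.
\end{proof}

\begin{lemma}\label{frames}
Let $S$ be a framed surface, and let $\varphi:N(S)\to N(S')$ be a cone
equivalence. Then $\Delta'$, $R'$ and the $E'_i$ form a frame on $S'$, and
$\varphi$ is $\Gamma$-equivariant.
\end{lemma}

\begin{proof}
The class of $\Delta$ is primitive, since $\Delta\cdot E_i=1$. So
Lemma~\ref{transport} applies to all the curves of the frame, and the
corresponding curves on $S'$ satisfy (1) and (2).

Let $\Phi=\sum m_CC$ be a non-reduced fibre of $\pi_{ij}$. Each component $C$
is a smooth rational curve with $C^2<0$ and $C^2+2=\Delta\cdot C\ge0$. Hence it
is a $(-1)$-curve or a $(-2)$-curve, and $C'$ is defined. The curves $C'$ have
intersection number $0$ with $E'_i+R'+E'_j$, and their union is connected. So
they lie in a single fibre of $\pi'_{ij}$. The divisor $\sum m_CC'$ is
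numerically equivalent to that fibre, and hence is equal to it by Zariski's
lemma. Disjoint fibres $\Phi$ give disjoint fibres on $S'$.

This proves (3). It also shows that $\varphi$ matches the four non-reduced
fibres of $\pi_{ij}$ with those of $\pi'_{ij}$, together with their components
and multiplicities. By Lemma~\ref{involution}(b), we get
$\varphi\circ(\iota_{ij})_*=(\iota'_{ij})_*\circ\varphi$.
\end{proof}

\begin{prop}\label{orbits}
Let $X$ be the blow-up of a framed surface $S$ at its marked points $p_i$, and
let $X'$ be cone equivalent to $X$. Then $X'$ is the blow-up of a framed
surface $S'$ at its marked points $p'_i$, and
\[w(p_i)=p_j\iff w(p'_i)=p'_j\qquad\text{for all }w\in\Gamma,\ i,j\in I.\]
\end{prop}

\begin{proof}
Let $\varphi$ be the cone equivalence, and let $G_i$ be the exceptional curve
over $p_i$. Contract the disjoint $(-1)$-curves $G'_i$ to points $q_i$ of a
surface $S'$. By Lemmas~\ref{transport} and~\ref{frames}, the surface $S'$ has
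a frame, and $\varphi$ restricts to a $\Gamma$-equivariant cone equivalence
$N(S)\to N(S')$. The classes $[E_i]-[G_i]$ and $[R]-[G_i]$ are effective on
$X$. Lemma~\ref{test} on $X'$ then shows that $q_i\in E'_i\cap R'$, that is,
$q_i=p'_i$.

For $w\in\Gamma$, the $(-1)$-curve $w(E_i)$ meets $R=w(R)$ only at $w(p_i)$. By
Lemma~\ref{test},
\begin{equation}\label{criterion}
w(p_i)=p_j\iff w_*[E_i]-[G_j]\in\Eff(X).
\end{equation}
The same holds on $X'$, and $\varphi$ identifies the two conditions on the
right.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Recovering the field}\label{field}
Choose distinct elements $u_1,\dots,u_n\in F\setminus\{0,1\}$ which generate $F$
over its prime field. Choose square roots $v_m\in\overline F$ of the $u_m$, and
put $v_0=1$. The $2n+4$ points
\[I=\{\infty,\ 0,\ \pm v_0,\ \pm v_1,\dots,\pm v_n\}\subset\P^1(\overline F)\]
are distinct. Lemma~\ref{exist} gives a framed rational surface $S$, and a
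coordinate $x$ on $R$ in which $p_a=a$ for each $a\in I$. Let $X$ be the
blow-up of $S$ at the marked points.

On $R$ we have
\begin{equation}\label{formulas}
s_{0,\infty}(x)=-x,\qquad s_{1,\infty}(x)=2-x,\qquad
s_{v_m,-v_m}(x)=v_m^2/x.
\end{equation}
So the elements $\tau=s_{1,\infty}s_{0,\infty}$ and
$\mu_m=s_{v_m,-v_m}s_{1,-1}$ of $\Gamma$ act by $\tau(x)=x+2$ and
$\mu_m(x)=u_mx$. For a multi-index $\alpha$, put
$\mu^\alpha=\mu_1^{\alpha_1}\cdots\mu_n^{\alpha_n}$. For a polynomial
$f=\sum c_\alpha U^\alpha$ in $\Z[U_1,\dots,U_n]$, put
\[w_f=\prod_\alpha\mu^\alpha\,\tau^{c_\alpha}\,(\mu^\alpha)^{-1}\in\Gamma,\]
with the factors taken in some fixed order. Then
\begin{equation}\label{translation}
w_f(x)=x+2f(u_1,\dots,u_n).
\end{equation}

Suppose that a surface $X'$ over $k$ is cone equivalent to $X$, and let $S'$ be
as in Proposition~\ref{orbits}. Since $S'$ has a frame, the characteristic of
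$k$ is not $2$. Choose the coordinate on $R'$ in which
$p'_\infty,p'_0,p'_1$ are $\infty,0,1$. Let $v'_m\in k$ be the coordinate of
$p'_{v_m}$, and put $u'_m=(v'_m)^2$.

The element $s_{0,\infty}$ acts on $R'$ by $x\mapsto-x$. It takes $p_{v_m}$ to
$p_{-v_m}$, so Proposition~\ref{orbits} shows that $p'_{-v_m}$ has coordinate
$-v'_m$, for $0\le m\le n$. Hence \eqref{formulas} and \eqref{translation} hold
on $R'$, with $v'_m$ and $u'_m$ in place of $v_m$ and $u_m$. Applying the
proposition once more, we obtain
\[f(u_1,\dots,u_n)=0\iff w_f(p_0)=p_0\iff w_f(p'_0)=p'_0,\]
and the last condition says that $f(u'_1,\dots,u'_n)=0$. So the homomorphisms
from $\Z[U_1,\dots,U_n]$ to $F$ and to $k$ given by $U_m\mapsto u_m$ and
$U_m\mapsto u'_m$ have the same kernel. As $F$ is the fraction field of the
image of the first, it embeds in $k$.

Conversely, an embedding $F\to k$ extends to $\overline F$. Extension of the
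algebraically closed ground field does not change $N(X)$, $K_X$ or $\Nef(X)$,
so the base change of $X$ to $k$ is cone equivalent to $X$. This proves
Theorem~\ref{main}.

\subsection{Families over a curve}
We now prove Theorem~\ref{family}. Let $u_1,\dots,u_{n-1}$ be a transcendence
basis of $k$ over its prime field $k_0$, and let $u_n$ be an indeterminate over
$k$. Apply the construction of \S\ref{field} to $F=k_0(u_1,\dots,u_n)$. Here
$\overline F$ is an algebraic closure of $k(u_n)$.

The construction involves finitely many points, curves and involutions. They
are all defined over the function field of a smooth curve $T$ over $k$. After
shrinking $T$, we obtain a family $\mathcal S\to T$ by successively blowing up
sections, starting from $\Sigma_2\times T$. We may assume that the curves of the
frame and the involutions $\iota_{ab}$ extend over $T$, that $u_n$ is regular on
$T$, and that $x$ identifies the family of curves $R$ with $\P^1\times T$. We
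may also assume that the marked points extend to disjoint sections. Let
$\mathcal X$ be the blow-up of $\mathcal S$ along these sections.

Line bundles from $\Sigma_2$ and the exceptional divisors identify the Picard
groups of all geometric fibres of $\mathcal X$ with one lattice $N$. The same
is true for $\mathcal S$, and $\Gamma$ acts on the lattices of all its fibres
by the same matrices. By semicontinuity,
\begin{equation}\label{semicont}
h^0(X_t,D)\ge h^0(X_\gen,D)\qquad\text{for all }D\in N,\ t\in T(k).
\end{equation}
In particular $\Eff(X_\gen)\subset\Eff(X_t)$.

Fix $t\in T(k)$. The elements $u_1,\dots,u_{n-1},u_n(t)$ of $k$ are
algebraically dependent over $k_0$. So some $f\in\Z[U_1,\dots,U_n]$ vanishes at
this point, while $f(u_1,\dots,u_n)\neq0$ in $F$. By \eqref{translation}, the
automorphism $w_f$ of $S_t$ is the identity on $R_t$. It therefore lifts to an
automorphism of $X_t$ preserving each exceptional curve $G_a$. This
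automorphism takes
\[e=[E_0]-[G_0]\qquad\text{to}\qquad c=(w_f)_*[E_0]-[G_0].\]
The class $e$ is effective on every fibre, so $c$ is effective on $X_t$. On the
generic fibre $w_f(p_0)\ne p_0$, so $c\notin\Eff(X_\gen)$ by
\eqref{criterion}. Hence $\Eff(X_\gen)\subsetneq\Eff(X_t)$, which gives (i) by
duality. The automorphism does not preserve $\Eff(X_\gen)$, which gives (ii).

For (iii), choose line bundles $M_1,\dots,M_r$ on $\mathcal X$ whose classes
are the members of a basis of $N$ together with their negatives. Let
$\mathcal P$ be the bundle of rank one quotients of
$\mathcal O\oplus M_1\oplus\dots\oplus M_r$, and let $L=\mathcal O(1)$. The
fibres $P_t$ of $\mathcal P\to T$ have dimension $r+2$. Put
\[\Lambda=\Big\{\lambda\in\R^r_{\ge0}:\sum\lambda_j\le1\Big\},\qquad
\ell(\lambda)=\sum\lambda_j[M_j]\in N_\R.\]
The image under $\ell$ of the interior of $\Lambda$ is a neighbourhood of $0$.
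For each $t$, and also for $\gen$, we have
\begin{equation}\label{sum}
h^0(P_t,L_t^{\otimes m})=\sum_{\alpha\in m\Lambda\cap\Z^r}h^0(X_t,\ell(\alpha)).
\end{equation}

Let $t$ and $c$ be as above. Since $\Eff(X_\gen)$ is closed, there is an ample
$\R$-class $A$ on $X_t$ with $c+A\notin\Eff(X_\gen)$. For small $\epsilon>0$,
the class $\epsilon(c+A)$ is the image of an interior point of $\Lambda$. So
there is a closed ball $\Omega\subset\Lambda$ of positive radius such that, for
all $\lambda\in\Omega$,
\[\ell(\lambda)\notin\Eff(X_\gen)\qquad\text{and}\qquad
\ell(\lambda)-\epsilon c\ \text{ is ample on }X_t.\]
For $\alpha\in m\Omega\cap\Z^r$ we then have $h^0(X_\gen,\ell(\alpha))=0$. On the
other hand, Riemann--Roch and the compactness of $\Omega$ give a constant
$\kappa>0$ such that
\[h^0(X_t,\ell(\alpha))\ge
h^0(X_t,\ell(\alpha)-\lfloor\epsilon m\rfloor c)\ge\kappa m^2\]
for all large $m$ and all such $\alpha$. The number of these $\alpha$ grows like
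a positive multiple of $m^r$. Using \eqref{semicont} for the other terms of
\eqref{sum}, we find $\kappa'>0$ with
\[h^0(P_t,L_t^{\otimes m})-h^0(P_\gen,L_\gen^{\otimes m})\ge\kappa'm^{r+2}
\qquad(m\gg0).\]
Hence $\vol(L_t)>\vol(L_\gen)$. The same count on $X_\gen$, over a ball whose
image under $\ell$ consists of ample classes, shows that $\vol(L_\gen)>0$. This
completes the proof of Theorem~\ref{family}.

\section{An example}

The surfaces of Section 4 involve many points, some of them infinitely near.
Here we prove Theorem~\ref{points} by a smaller construction. It uses the
rational quotient of the Kummer surface of a product of two elliptic curves,
which also appears in [KO]. The ground field has characteristic $0$.

Let $a=(a_1,\dots,a_4)$ and $b=(b_1,\dots,b_4)$ be quadruples of distinct points
of $\P^1$. Let $Y=Y_{a,b}$ be the blow-up of $\P^1\times\P^1$ at the sixteen
points $(a_i,b_j)$, with exceptional curves $E_{ij}$. These curves and the
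classes $H_1,H_2$ of the two rulings form the {\em standard basis} of $N(Y)$.
Let $V_i$ and $W_j$ be the strict transforms of $\{x=a_i\}$ and $\{y=b_j\}$.
They are eight disjoint $(-4)$-curves, whose sum lies in $|-2K_Y|$. We put
$R=W_1$, with coordinate $x$.

Call $(a,b)$ {\em admissible} if no automorphism of $\P^1$ takes the set
$\{a_i\}$ to the set $\{b_j\}$. Equivalently, there is no permutation $\gamma$
for which $H_1+H_2-\sum_iE_{i,\gamma(i)}$ is the class of a $(-2)$-curve.

\begin{lemma}\label{grid}
Let $(a,b)$ be admissible, and let $\{i,l,m,m'\}=\{1,2,3,4\}$. There is an
automorphism of $Y$ which preserves $R$, and acts on it as the involution
fixing $a_l$ and exchanging $a_m$ with $a_{m'}$. It can be chosen so that its
matrix in the standard basis depends only on $i,l,m,m'$.
\end{lemma}

\begin{proof}
Choose coordinates with $a_i=b_1=0$ and $a_l=b_2=\infty$. The function $c=y/x$
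defines a ruling of $Y$, and $V_m,V_{m'},W_3,W_4$ are sections. The function
\[h=\frac{(x-a_m)(x-a_{m'})}{(y-b_3)(y-b_4)}\]
has degree $2$ on the generic fibre. Let $\sigma$ be the non-trivial birational
involution of $Y$ which fixes $c$ and $h$. It exchanges $V_m$ with $V_{m'}$, and
$W_3$ with $W_4$.

The double cover $\widetilde Y\to Y$ branched along the eight $(-4)$-curves is
smooth and has trivial canonical class. Its function field is obtained by
adjoining a square root of
\[x(x-a_m)(x-a_{m'})\cdot y(y-b_3)(y-b_4)=ch\cdot\big(x(y-b_3)(y-b_4)\big)^2.\]
Since $\sigma$ fixes $ch$, it lifts to a birational self-map of $\widetilde Y$
commuting with the covering involution. A birational self-map of a surface with
nef canonical class is an automorphism. Hence $\sigma$ is an automorphism of
$Y$.

The fibres over $c=0$ and $c=\infty$ are
\begin{gather*}
W_1+V_l+2E_{l1}+E_{m1}+E_{m'1}+E_{l3}+E_{l4},\\
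W_2+V_i+2E_{i2}+E_{m2}+E_{m'2}+E_{i3}+E_{i4}.
\end{gather*}
In each of them, the last four components meet $V_m,V_{m'},W_3,W_4$
respectively. So $\sigma$ exchanges these components in pairs, and therefore
preserves each of the first three. In particular it preserves $R=W_1$, fixes
$R\cap E_{l1}$, and exchanges $R\cap E_{m1}$ with $R\cap E_{m'1}$.

The other singular fibres lie over $c=b_\nu/a_\mu$, for $\mu\in\{m,m'\}$ and
$\nu\in\{3,4\}$. These four values are distinct by admissibility. Each of these
fibres consists of $E_{\mu\nu}$ and one other component. The sections $V_m$ and
$V_{m'}$ meet different components, so $\sigma$ exchanges the two. We have now
found the images of $V_m$ and of all components of fibres. These curves span
$N(Y)_\Q$, and their expressions in the standard basis do not depend on
$(a,b)$.
\end{proof}

Normalize $a=(\infty,0,1,t)$. Among the involutions of $R$ given by the lemma
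are
\[x\mapsto t-x,\qquad x\mapsto1+t-x,\qquad x\mapsto1/x,\qquad x\mapsto t^2/x.\]
Their composites include $x\mapsto x+1$ and $x\mapsto t^2x$. As in
\S\ref{field}, each $f\in\Z[U]$ gives a word $w_f$ in these four automorphisms
which acts on $R$ by $x\mapsto x+f(t^2)$. The $(-1)$-curve
\[C_f=w_f(E_{21})\]
meets $R$ only at the point $x=f(t^2)$. By Lemma~\ref{grid}, its class in the
standard basis is the same for all admissible pairs $(a,b)$.

\begin{prop}\label{small}
Let $t\in\C$ be transcendental, let $a=(\infty,0,1,t)$, and let $b$ consist of
rational points. Let $X$ be the blow-up of $Y_{a,b}$ at the point $p\in R$ with
$x=-1$. Then $X$ is not cone equivalent to any surface over $\Qbar$.
\end{prop}

\begin{proof}
Comparing cross-ratios shows that $(a,b)$ is admissible. Suppose that $X'$ is a
surface over $\Qbar$ which is cone equivalent to $X$. Let $G$ be the
exceptional curve over $p$, and contract $G'$ to a point $p'$ of a surface
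$Y'$. By Lemma~\ref{transport} we get a cone equivalence $N(Y)\to N(Y')$, and
curves $E'_{ij},V'_i,W'_j$ on $Y'$. (The classes of $V_i$ and $W_j$ are
primitive, since they meet $E_{ij}$ once.)

Contracting the $E'_{ij}$ gives a surface of Picard number $2$. On it, the
$V'_i$ are fibres of one ruling and the $W'_j$ are fibres of another, with
$V'_i\cdot W'_j=1$. The two rulings identify this surface with
$\P^1\times\P^1$. So $Y'=Y_{a',b'}$ for some $a',b'$, and the cone equivalence
respects the standard bases. The pair $(a',b')$ is admissible, because
$(-2)$-curves on $Y'$ correspond to $(-2)$-curves on $Y$. Normalize
$a'=(\infty,0,1,t')$, with $t'\in\Qbar$.

The cone equivalence takes $[C_f]$ to the class of the curve $C'_f$ constructed
in the same way on $Y'$. By Lemma~\ref{test}, we have $p'\in R'$, and
$p'\in C'_f$ if and only if $p\in C_f$. In other words,
\[f(t'^2)=x(p')\iff f(t^2)=-1\iff f\text{ is the constant polynomial }-1.\]
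Taking $f=-1$ gives $x(p')=-1$. Now choose a non-zero $g\in\Z[U]$ with
$g(t'^2)=0$. Then $f=g-1$ satisfies the first condition but not the last, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{points}]
Let $\widehat X$ be the blow-up of $\P^2$ at the $z_i$, and let $\xi,\zeta$ be
the affine coordinates of the point $(\xi:\zeta:1)$. The strict transform of
the line at infinity is a $(-1)$-curve. Its contraction is the blow-up of
$\P^1\times\P^1$, with coordinates $(\xi,\zeta)$, at the seventeen affine
points. The substitution $x=2-6/\xi$ takes $\xi=0,3,6,s,2$ to
$x=\infty,0,1,t,-1$, where $t=2-6/s$. So this contraction is the surface $X$ of
Proposition~\ref{small}, with $b=(0,1,2,3)$.

Suppose that $h_{z'}=h_z$ for some distinct algebraic points $z'_i$, and let
$\widehat X'$ be their blow-up. The function $h_z$ determines which classes on
$\widehat X$ are effective. Hence the natural identification
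$N(\widehat X)\to N(\widehat X')$ is a cone equivalence. By
Lemma~\ref{transport}(b), $X$ is then cone equivalent to a surface over
$\Qbar$, contrary to Proposition~\ref{small}.
\end{proof}

\end{document}
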